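\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\fa{{\mathfrak a}}
\newcommand\cC{{\mathcal C}}
\DeclareMathOperator\Ass{Ass}

\begin{document}

\title{Counting the associated primes of the Mayr--Meyer ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mayr--Meyer ideals $J(n,d)$ are the standard examples of doubly exponential behavior in ideal membership. Bayer, Huneke and Stillman asked how this behavior is reflected in the associated primes, and Swanson left open whether there are doubly exponentially many of them. In this paper, we count these primes using stabilizers in monoid modules. Over an algebraically closed field of characteristic zero, their number is asymptotic to $4d^{2^{n-2}}$ as $n$ grows. When $d$ is a power of the characteristic, their number is at most singly exponential. Over every field, some embedded prime has doubly exponential degree.
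\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Fix integers $n,d \ge 2$ and a field $\kk$. The \emph{Mayr--Meyer ideal} $J = J(n,d)$ is generated by differences of monomials of degree $O(n+d)$ in a polynomial ring $R$ with $8n+2$ variables. It contains a binomial of degree $n+1$ that cannot be written in terms of the generators without reaching degree $d^{2^{n-1}}$. Mayr and Meyer \cite{mm} introduced these ideals to prove that ideal membership is intractable, and Bayer and Stillman \cite{bs} used them to construct syzygies of doubly exponential degree.

The primary decomposition of $J$ was studied by Swanson \cite{s1,s2,s3,s4}. She computed the minimal components and showed that they do not account for the doubly exponential behavior \cite{s2}. In \cite{s3}, she exhibited $31 + 15d + (n-1)(d^3-d)$ embedded primes for $n > 2$, a number linear in $n$. She also produced a list of candidates whose size has leading term $18d^{2^{n-2}}$, without deciding whether more than a few of them occur. Problem~\ref{pr:number} is left open in~\cite{s3}. Problem~\ref{pr:cause}, which motivated that work, is attributed there to Bayer, Huneke and Stillman.

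\begin{prob}\label{pr:number}
Does $J(n,d)$ have a doubly exponential number of embedded primes?
\end{prob}

\begin{prob}\label{pr:cause}
Is the doubly exponential behavior of $J(n,d)$ due to the number of its associated primes, or to the nature of one of them?
\end{prob}

We answer Problem~\ref{pr:number} with an asymptotic formula. Suppose $\kk$ is algebraically closed, and let $\delta$ be the largest divisor of $d$ that is nonzero in $\kk$. Theorem~\ref{t:count} states that
\[
|\Ass(R/J)| = 4\,\delta^{2^{n-2}} + O\big(\delta^{3 \cdot 2^{n-4}} + \kappa^n\big),
\]
where $\kappa$ and the implied constant depend only on $d$. The case $\delta = 1$ bears on Problem~\ref{pr:cause}. The degrees needed for membership do not depend on the field, so they cannot be explained by the number of associated primes. In contrast, an embedded prime of doubly exponential degree is present over every field (Corollary~\ref{c:cause}).

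Our method comes from mesoprimary decomposition. Building on Eisenbud and Sturmfels \cite{es}, Kahle and Miller \cite{km} locate the associated primes of a binomial ideal using the stabilizers of witnesses in its monoid congruence. O'Neill \cite{oneill} extends this theory to monoid modules, where the witnesses lie in the module and their stabilizers lie in the localized monoid that acts. That separation is what makes $J$ tractable. The variables of $J$ come in $n$ levels, and eliminating the lowest levels leaves a congruence on a module over the monoid of the remaining variables. Its generators resemble those of $J$, with $d$ replaced by a doubly exponential number.

The first part of the paper (Sections~\ref{s:stabilizers}--\ref{s:embedded}) constructs embedded primes. We present the monoid modules just described (Proposition~\ref{p:presentation}) and use them to compute two families of colon ideals of $J$ (Theorem~\ref{t:embedded}). This already answers Problem~\ref{pr:number} affirmatively. The second part (Sections~\ref{s:classes}--\ref{s:count}) controls the stabilizers of all classes (Proposition~\ref{p:classes}) and deduces the matching upper bound. We prove that bound from scratch, since our second family contains primes missing from the list in \cite{s3}; see Remark~\ref{r:swanson}.

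\subsection*{Notation}
Throughout, $Q$ is the multiplicative monoid of monomials of $R$, and $N_r = d^{2^r}$. The second index of a variable ranges over $\{1,2,3,4\}$. We write $\deg(x,y,\ldots)$ for the total exponent of the variables $x,y,\ldots$ in a given monomial.

\section{Stabilizers and associated primes}\label{s:stabilizers}

In this section, we record two ways to pass between monoid modules and associated primes. Lemma~\ref{l:necessary} is a simple form of results in \cite{es,km,oneill}, and Lemma~\ref{l:sufficient} supplies a partial converse. Both hold for any ideal $J$ generated by differences of monomials.

A \emph{$Q$-module} is a set with an action of $Q$, and a \emph{congruence} on it is an equivalence relation preserved by the action. Let $\sim$ be the congruence on $Q$ generated by the generators of $J$. Two monomials are equivalent when they are joined by a chain of \emph{moves}, each a monomial multiple of a generating relation. The classes form a $\kk$-basis of $R/J$. We write
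\[
u \equiv v \text{ modulo } w \qquad \text{to mean} \qquad wu \sim wv.
\]
The ideal $J : w$ is spanned by the corresponding differences $u - v$.

\begin{defn}\label{d:stabilizer}
Fix a set $F$ of variables. Let $G_F$ be the group of Laurent monomials in $F$, and extend $\sim$ to the localization $Q_F = Q \cdot G_F$. The \emph{stabilizer} of a class $\cC \subset Q_F$ is the group $K(\cC) = \{h \in G_F : h\cC = \cC\}$. The \emph{mesoprime} of a subgroup $K \subset G_F$ is
\[
I(F,K) = \<x : x \notin F\> + \<u - v : u,v \in Q \cap G_F,\ u/v \in K\>.
\]
\end{defn}

Note that each variable in $F$ divides every element of $Q_F$.

\begin{remark}\label{r:torsion}
The ring $\kk[G_F/K]$ is a Laurent polynomial ring over the group algebra of the torsion subgroup of $G_F/K$, so it has no embedded primes. If $\kk$ is algebraically closed, the minimal primes of $I(F,K)$ correspond to the $\kk^*$-valued characters of that torsion subgroup. If $K_0 \subset K$ has finite index, then each minimal prime of $I(F,K)$ is a minimal prime of $I(F,K_0)$.
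\end{remark}

\begin{lemma}\label{l:necessary}
Fix submodules $M' \subset M \subset R/J$ generated by monomials. Let $P \in \Ass(M/M')$, and let $F$ be the set of variables outside $P$. Then $P$ is minimal over $I(F,K(\cC))$ for some class $\cC \subset Q_F$ that lies in the localization of $M$ but not in that of $M'$.
\end{lemma}

\begin{proof}
These classes form a basis of the localization of $M/M'$. As a $\kk[G_F]$-module, that localization is therefore a direct sum of modules $\kk[G_F/K(\cC)]$, one for each $G_F$-orbit. Choose an element of $M/M'$ with annihilator $P$. Its annihilator in $\kk[G_F]$ is prime and is the intersection of the annihilators of its finitely many components, so it equals one of them. Now apply Remark~\ref{r:torsion}.
\end{proof}

\begin{defn}\label{d:layer}
A \emph{layer} is a pair $(z,\fa)$ consisting of a monomial $z$ and a monomial ideal $\fa$, such that $u \equiv v$ modulo $z$ and $u \notin \fa$ together imply $v \notin \fa$. Its \emph{ideal} is $I = (J:z) + \fa$. A class in $Q$ or $Q_F$ \emph{belongs to} the layer if it contains a multiple of $z$ but no multiple of a monomial in $z\fa$.
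\end{defn}

The classes in $Q$ belonging to a layer form a basis of the subquotient $(J + \<z\>)/(J + z\fa) \cong R/I$.

\begin{lemma}\label{l:sufficient}
Fix a layer $(z,\fa)$ with ideal $I$, and a polynomial $\theta$ in variables that divide no minimal generator of $\fa$. If $\theta\fa \subset J : z$, then $J : z\theta = I : \theta$. In particular, $\Ass(R/(I:\theta)) \subset \Ass(R/J)$.
\end{lemma}

\begin{proof}
Let $V$ be the span of the monomials outside $\fa$. The ideal $J:z$ respects the decomposition $R = V \oplus \fa$, so $I \cap V \subset J:z$. Suppose $\theta(y_0 + y_1) \in I$ with $y_0 \in V$ and $y_1 \in \fa$. Then $\theta y_0 \in I \cap V$ and $\theta y_1 \in J:z$, so $y_0 + y_1 \in J : z\theta$. The other containment follows from $J:z \subset I$.
\end{proof}

\section{The Mayr--Meyer congruence}\label{s:congruence}

In this section, we define $J$ and eliminate its lower levels (Proposition~\ref{p:presentation}). We then show that a single extra variable at a low level creates periodicity at the higher levels (Proposition~\ref{p:collapse}). We use the presentation of $J$ in \cite[Section~1]{s3}.

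\begin{defn}\label{d:mm}
Let $R = \kk[s,f,b_{ri},c_{ri} : 0 \le r < n]$. The variables $b_{ri}$ and $c_{ri}$ have \emph{level} $r$, and the $c_{ri}$ are called \emph{tokens}. Set $b_{ni} = c_{ni} = 1$, and define monomials
\[
s_0 = s, \quad f_0 = f, \quad s_{r+1} = s_rc_{r1}, \quad f_{r+1} = s_rc_{r4}, \quad t_r = s_rc_{r2}.
\]
Once a level $r$ is fixed, we abbreviate
\[
N = N_r, \quad b_i = b_{ri}, \quad c_i = c_{ri}, \quad B_i = b_{r+1,i}, \quad C_i = c_{r+1,i},
\]
and if $r \ge 1$ we also write $g_i = b_{r-1,i}$ and $q = N_{r-1}$, so that $N = q^2$. The ideal $J$ is generated by the differences arising from $sc_{0i} \sim fc_{0i}b_{0i}^d$ and from the following relations at each level $0 \le r < n$:
\begin{gather}
f_rc_1 \sim s_rc_2 \sim s_rc_3 \sim f_rc_4, \tag{$S_r$}\\
f_rc_2b_1 \sim f_rc_3b_4, \tag{$X_r$}\\
f_rc_2C_ib_2 \sim f_rc_2C_ib_3B_i. \tag{$L_r$}
\end{gather}
A monomial or its class is \emph{open at level $r$} if the class contains a multiple of $t_r$.
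\end{defn}

Every move preserves $\deg(s,f)$ and the number of tokens of each level. Relation $(P_r)$ below is the basic identity of Mayr and Meyer \cite{mm}.

\begin{lemma}\label{l:identities}
Fix a level $r$. Then
\begin{gather}
s_rc_i \sim f_rc_ib_i^N, \tag{$P_r$}\\
s_{r+1} \sim t_rb_1^N, \qquad f_{r+1} \sim t_rb_4^N, \qquad t_r \sim f_rc_2b_2^N \sim f_rc_3b_3^N. \label{eq:basic}
\end{gather}
If $r \ge 1$ and $y \in \{s_r,f_r\}$, then
\begin{gather}
yc_ic_jb_i \sim yc_ic_jb_j, \tag{$E_r$}\\
yc_ig_2 \sim yc_ig_3b_i, \qquad yc_ig_1 \sim yc_ig_4b_i^q. \tag{$G_r$}
\end{gather}
Moreover, the following hold modulo $t_r$:
\begin{gather}
c_3 \equiv c_2, \quad c_1 \equiv c_2b_1^N, \quad c_4 \equiv c_2b_4^N, \quad b_1b_3^N \equiv b_4b_2^N, \label{eq:same}\\
C_ib_2 \equiv C_ib_3B_i, \quad C_ib_1 \equiv C_ib_4B_i^N, \quad C_iC_jB_i \equiv C_iC_jB_j, \label{eq:up}\\
g_2 \equiv g_3b_i, \quad g_1 \equiv g_4b_i^q, \quad c_2b_i \equiv c_2b_2 \qquad \text{if } r \ge 1, \label{eq:down}\\
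s \equiv fb_i^d, \quad c_2b_i^d \equiv c_2b_2^d \qquad \text{if } r = 0. \label{eq:zero}
\end{gather}
\end{lemma}

\begin{proof}
Relation $(P_0)$ holds by definition. Assume $(P_r)$. Together with $(S_r)$, it gives \eqref{eq:basic} and the first three identities in \eqref{eq:same}. For the fourth, apply $(X_r)$ to $f_rc_2b_2^N \cdot b_1b_3^N$. The first and third identities in \eqref{eq:up} follow from $(L_r)$ and $t_r \sim f_rc_2b_2^N$, and the second follows from
\[
t_rC_ib_1 \sim f_rc_2C_ib_1b_3^NB_i^N \sim f_rc_3C_ib_4b_3^NB_i^N \sim t_rC_ib_4B_i^N.
\]
Applying it $N$ times gives $(P_{r+1})$. Multiplying \eqref{eq:up} by $b_1^N$ or $b_4^N$ gives $(G_{r+1})$ and $(E_{r+1})$. This completes the induction.

For each $i$, relation $(S_r)$ gives $t_r \sim yc_i$ for some $y \in \{s_r,f_r\}$. Hence \eqref{eq:down} follows from $(G_r)$ and $(E_r)$. Similarly, \eqref{eq:zero} follows from $(P_0)$ and its consequence $fc_ic_2b_i^d \sim sc_ic_2 \sim fc_ic_2b_2^d$.
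\end{proof}

Thus all multiples of $s_rc_i$, $f_rc_1$ and $f_rc_4$ are open at level $r$. In particular, multiples of $s_e$ or $f_e$ are open at every level below $e$.

\begin{defn}\label{d:module}
Fix a level $r$. Let $Q_r$ be the monoid generated by the variables of level at least $r$ and, if $r \ge 1$, by $g_1,\ldots,g_4$. Let $U_r$ be the $Q_r$-module of all monomials $s_ru$ and $f_ru$, where $u \in Q_r$ is divisible by a token of level $r$.
\end{defn}

Each element of $U_r$ has exactly one such expression, so $U_r$ is a submodule of a free $Q_r$-module of rank two.

\begin{prop}\label{p:presentation}
Fix $w \in U_r$ and a monomial $w' \sim w$ divisible by $s_r$ or $f_r$. Then $w' \in U_r$, and $w$ is joined to $w'$ inside $U_r$ by moves $(P_r)$, $(E_r)$, $(G_r)$ and moves $(S_j)$, $(X_j)$, $(L_j)$ with $j \ge r$. When $r = 0$, the moves $(E_r)$ and $(G_r)$ are omitted.
\end{prop}

\begin{proof}
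The case $r = 0$ is clear. Assume the claim for $r$, and take $w,w'$ as in the claim for $r+1$. Then $w \in U_r$, so there is a chain in $U_r$ from $w$ to $w'$. Every monomial on it has one token of level $r$ and no $g_i$, so $(E_r)$ and $(G_r)$ are not used. The monomials on the chain that are divisible by $s_{r+1}$ or $f_{r+1}$ therefore lie in $U_{r+1}$. They include $w'$ and both ends of every move of level above $r$.

It remains to replace each segment that has both ends in $U_{r+1}$ and uses only $(P_r)$, $(S_r)$, $(X_r)$ and $(L_r)$. Along such a segment, the nonempty set $\Lambda$ of indices $i$ for which $C_i$ is present does not change. The only variables of level above $r$ whose exponents change are the $B_i$ with $i \in \Lambda$. Each of the four kinds of moves preserves the three quantities
\begin{gather*}
\deg(b_1,b_4) + N[s_rc_1] + N[s_rc_4], \qquad \deg(b_2,b_3) - N[f_rc_2] - N[f_rc_3],\\
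\deg(B_1,\ldots,B_4) + N\deg(b_1) + \deg(b_2) + N^2[s_rc_1] - N[f_rc_2],
\end{gather*}
where $[m]$ is $1$ on multiples of $m$ and $0$ elsewhere.

Fix $i \in \Lambda$. Using $(P_{r+1})$, $(G_{r+1})$ and $(E_{r+1})$, carry each end of the segment to a multiple of $f_{r+1}$ that involves neither $b_1$, nor $b_2$, nor any $B_j$ with $j \in \Lambda \setminus \{i\}$. The three quantities are again preserved, and they determine the exponents of $b_4$, $b_3$ and $B_i$ in the result. Hence both ends are carried to the same monomial.
\end{proof}

\begin{remark}\label{r:invariants}
By Proposition~\ref{p:presentation}, equivalent elements of $U_r$ have the same token counts, the same $\deg(g_1,g_4)$, the same $\deg(g_2,g_3)$, and the same \emph{weight}
\[
W = \deg(b_1,\ldots,b_4) + q\deg(g_1) + \deg(g_2) + N\deg(c_1,c_4) + N[s_r].
\]
For $r = 0$, omit the $g_i$. In that case, replacing $[s]$ with $\deg(s)$ gives a weight that is invariant on all of $Q$. By clearing denominators, the proposition and these invariants remain valid after inverting any variables of $Q_r$.
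\end{remark}

\begin{lemma}\label{l:transfer}
Fix a level $r$. Let $(x,a)$ be $(f,d)$ or $(c_2,d)$ if $r = 0$, and let it be $(c_2,1)$, $(g_3,1)$ or $(g_4,q)$ if $r \ge 1$. Then $b_2^a \equiv b_3^a$ modulo $xf_rc_2b_1$, and $B_i^a \equiv 1$ modulo $xf_rc_2b_1b_2^aC_i$.
\end{lemma}

\begin{proof}
For $x = g_4$, relations $(G_r)$ and $(X_r)$ give
\[
f_rc_2b_1 \cdot g_4b_2^q \sim f_rc_2b_1 \cdot g_1 \sim f_rc_3b_4 \cdot g_1 \sim f_rc_3b_4 \cdot g_4b_3^q \sim f_rc_2b_1 \cdot g_4b_3^q.
\]
For $x = g_3$ or $x = f$, use the same chain with $g_2$ or $s$, respectively, in place of $g_1$. For $x = c_2$, we have $xf_rc_2b_1 \sim f_rc_2c_3b_4$, and we apply $(E_r)$ if $r \ge 1$ or $(P_0)$ twice if $r = 0$. The second claim follows from the first and $a$ applications of $(L_r)$.
\end{proof}

Assign to each variable $x$ a \emph{threshold} $\rho(x)$ and a \emph{period} $a(x)$ as follows.
\[
\begin{array}{c|cccc}
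x & s,\ f,\ c_{0i} & c_{ji}\ (j \ge 1) & b_{j2},\ b_{j3} & b_{j1},\ b_{j4} \\ \hline
\rho(x) & 1 & j+1 & j+2 & j+2 \\
a(x) & d & 1 & 1 & N_j
\end{array}
\]

\begin{prop}\label{p:collapse}
Fix a variable $x$ with threshold $\rho$ and period $a$, and a level $e$ with $\rho \le e < n$. Let $w$ be a multiple of $xs_ec_{el}$ or $xf_ec_{el}$ for some $l$. Then $w$ is open at level $e$ and is equivalent to a multiple of $s_{e+1}$. Modulo $w$, the following hold for all $i$:
\begin{enumerate}
\item $b_{ji}^a \equiv 1$, $b_{j1} \equiv b_{j4}$ and $c_{ji} \equiv c_{j2}$ for $\rho \le j \le e$;
\item $b_{\rho+1,i} \equiv b_{\rho 2}b_{\rho 3}^{-1}$ if $\rho < e$;
\item $b_{ji} \equiv 1$ for $\rho + 2 \le j \le e$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the abbreviations for level $r = \rho - 1$. By \eqref{eq:same}, \eqref{eq:down} and \eqref{eq:zero}, the variable $x$ is congruent modulo $t_r$ to a multiple of a variable that is paired with $a$ in Lemma~\ref{l:transfer}. We also have $a \le N$ and
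\[
s_\rho \sim t_rb_1^N \sim f_rc_2b_1^Nb_2^N, \qquad f_\rho \sim t_rb_4^N \sim f_rc_2b_1b_4^{N-1}b_3^N.
\]
That lemma therefore gives $B_i^a \equiv 1$ modulo both $xs_\rho C_i$ and $xf_\rho C_i$. Since $a$ divides $N_\rho$, relation $(P_\rho)$ yields $xf_\rho C_i \sim xs_\rho C_i$. Hence $w$ is equivalent to a multiple of $xt_\rho$, and $(S_\rho)$ shows that $B_i^a \equiv 1$ modulo $w$ for every $i$.

Now suppose $\rho < j \le e$ and $b_{j-1,i}^a \equiv 1$ for all $i$. For some $i$, the monomial $w$ is a multiple of $s_jc_{ji}$ or $f_jc_{ji}$, so $(G_j)$ gives $b_{ji} \equiv b_{j-1,2}b_{j-1,3}^{-1}$. Thus $w \sim wb_{ji}^{N_j}$ is open at level $j$, and by \eqref{eq:down} the same formula for $b_{ji}$ holds for every $i$. By induction, this proves openness, (2), (3), and the first part of (1). The rest of (1) follows from \eqref{eq:same}. Finally, $w \sim wb_{e1}^{N_e}$ is equivalent to a multiple of $s_{e+1}$ by \eqref{eq:basic}.
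\end{proof}

\section{Two families of embedded primes}\label{s:embedded}

In this section, we construct the embedded primes that dominate the count. All of them are witnessed by multiples of a monomial $b_{r-1,4}t_e$. The extra factor $b_{r-1,4}$ allows the variables $b_{ri}$ to be exchanged for one another in batches of $N_{r-1}$, and this produces roots of unity of that order.

\begin{defn}\label{d:families}
Fix $1 \le r \le e < n$, use the abbreviations for level $r$, and set $z = g_4t_e$. Let $\fa$ be generated by $s$, $f$, all variables of level below $r$ other than $g_1$ and $g_4$, the tokens of level $r$, and, if $e < n-1$, the tokens of level $e+1$. Write
\[
D_j = \<c_{li} - c_{l2} : j \le l \le e\> + \<b_{li} - 1 : j < l \le e\>.
\]
\begin{enumerate}
\item
Set $I_{r,e} = \fa + \<g_1 - g_4b_1^q,\ b_1 - b_4,\ b_1^q - b_3^q\> + H$, where
\[
H = \begin{cases}
\<b_2 - b_3\> & \text{if } r = e = n-1,\\
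\<b_2^q - b_3^q\> & \text{if } r = e < n-1,\\
\<b_2 - b_3B_1,\ B_i - B_1,\ B_1^q - 1\> + D_{r+1} & \text{if } r < e.
\end{cases}
\]
\item
If $r < e$, let $\fa' = \fa + \<g_1,b_2,b_3,C_1,\ldots,C_4\> + \<b_1,b_4\>^q$, and set $I'_{r,e} = \fa' + \<b_1 - b_4,\ B_1 - B_4,\ B_i^q - 1\> + H'$, where
\[
H' = \begin{cases}
\<B_2 - B_3\> & \text{if } r+1 = e = n-1,\\
0 & \text{if } r+1 = e < n-1,\\
\<B_2 - B_3b_{r+2,i}\> + D_{r+2} & \text{if } r+1 < e.
\end{cases}
\]
\end{enumerate}
Generators involving $i$ are included for every $i$.
\end{defn}

\begin{remark}\label{r:rings}
In the three respective cases, $R/I_{r,e}$ is a polynomial ring over
\[
\frac{\kk[b_1,b_3]}{\<b_1^q - b_3^q\>}, \qquad \frac{\kk[b_1,b_2,b_3]}{\<b_1^q - b_3^q,\, b_2^q - b_3^q\>}, \qquad \frac{\kk[b_1,b_3,B_1]}{\<b_1^q - b_3^q,\, B_1^q - 1\>}.
\]
These are complete intersections, and every variable outside $\fa$ is a nonzerodivisor. Thus $I_{r,e}$ is a mesoprime. Its torsion group is $\ZZ/q$ if $r = n-1$ and $(\ZZ/q)^2$ otherwise.

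Likewise, $R/I'_{r,e}$ is a polynomial ring over $\kk[b_1]/\<b_1^q\> \otimes \kk[(\ZZ/q)^m]$, where $m = 2$ if $r = n-2$ and $m = 3$ otherwise. Neither ideal has embedded primes.
\end{remark}

\begin{prop}\label{p:layers}
The pair $(zb_3,\fa)$ is a layer with ideal $I_{r,e}$. If $r < e$, then $(z,\fa')$ is a layer with ideal $I'_{r,e}$.
\end{prop}

\begin{proof}
We first check that the listed binomials hold. Modulo $z$, equation \eqref{eq:down} gives $g_1 \equiv g_4b_i^q$ and $b_i^q \equiv b_j^q$. We also have $b_1 \equiv b_4$, since Lemma~\ref{l:transfer} gives
\[
g_4t_rb_1 \sim g_4f_rc_2b_1b_2^N \sim g_4f_rc_2b_1b_3^N \sim g_4f_rc_3b_4b_3^N \sim g_4t_rb_4.
\]
If $e = n-1$, then $b_{e2} \equiv b_{e3}$ by \eqref{eq:up}. If $r < e$, then $b_2 \equiv b_3B_i$ for all $i$ by \eqref{eq:down} at level $r+1$, so $B_i \equiv B_j$ modulo $zb_3$. The remaining binomials of both ideals come from Proposition~\ref{p:collapse} with $x = g_4$.

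Conversely, suppose $zu \sim zv$ with $u \notin \fa$. Proposition~\ref{p:presentation} provides a chain from $zu$ to $zv$ in $U_r$. Each monomial on it has one token of level $r$, no token of level $e+1$, and no $g_2$ or $g_3$. Hence $v \notin \fa$, and the chain uses neither $(E_r)$, nor the first relation in $(G_r)$, nor any move of level above $e$.

Define $\phi : U_r \to R/I_{r,e}$ by sending each of $s_r,c_1,c_4$ to $b_3^N$, each of $f_r,c_2,c_3$ to $1$, and every other variable of $Q_r$ to itself. Substitution shows that each move of level $r$ on the chain preserves $\phi$. For $r < j \le e$, the images satisfy
\begin{equation}\label{eq:tail}
s_j = f_j, \qquad c_{ji} = c_{j2}, \qquad b_{ji} = b_{j2}, \qquad c_{j+1,i}(b_{j+1,i} - 1) = 0,
\end{equation}
so the moves of level $j$ preserve $\phi$ as well. Thus $\phi(z)(u - v) = 0$, and Remark~\ref{r:rings} gives $u - v \in I_{r,e}$. Applying this to $b_3u$ and $b_3v$ and cancelling $b_3$ proves the first claim.

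Now assume also that $r < e$ and $u \notin \fa'$. Each monomial on the chain then has exactly one token of level $r+1$. Its weight is $2N + m$, where $m < q$ is the degree of $u$ in $b_1$ and $b_4$. Moreover, $\deg(b_2,b_3)$ remains divisible by $q$ along the chain. Since $s_{r+1}$ and $f_{r+1}$ have weight $2N$, any monomial on the chain divisible by one of them contains none of $g_1,b_2,b_3$ and has $\deg(b_1,b_4) = m$. In particular, $v \notin \fa'$, and $u$ and $v$ have the same $\deg(b_1,b_4)$ and the same $\deg(g_4)$.

For a monomial $w$ on the chain whose token of level $r+1$ is $C_i$, set
\[
\psi(w) = \overline w \, B_i^{-\deg(b_3)} \in R/I'_{r,e},
\]
where $\overline w$ is the part of $w/C_i$ of level above $r$, and the degree is taken in $w$. Moves $(L_r)$ preserve $\psi$. So do the other moves of level $r$, since they change $\deg(b_3)$ by multiples of $q$. Moves of higher level occur only where $\deg(b_3) = 0$. Those of level $r+1$ preserve $\psi$ because $B_1 = B_4$ and $c_{r+2,i}(B_2 - B_3b_{r+2,i}) = 0$ in $R/I'_{r,e}$, and the rest preserve it by \eqref{eq:tail}. As $\psi(z)$ is a nonzerodivisor, we conclude that $u - v \in I'_{r,e}$.
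\end{proof}

\begin{thm}\label{t:embedded}
Fix any field $\kk$ and any $i,j$. Every associated prime of $I_{r,e} : (b_i - b_j)$ is an embedded prime of $J$. If $r < e$, then so is every associated prime of $I'_{r,e} : (B_i - B_j)$.
\end{thm}

\begin{proof}
Let $\eta = \prod_{l=1}^4 (b_{e2} - b_{e3}b_{e+1,l})$ if $e < n-1$, and let $\eta = 1$ otherwise. By \eqref{eq:up}, the polynomial $\eta$ multiplies each token of level $e+1$ into $J:z$.

Consider any other variable $x \in \fa$. If $\rho(x) \le r$, then $a(x)$ divides $q$, and Proposition~\ref{p:collapse} gives $x(b_1^q - 1) \in J:z$. Otherwise $x$ is $g_2$, $g_3$ or a token of level $r$, and $x(b_i - b_j) \in J:z$ by \eqref{eq:same} and \eqref{eq:down}. Since $\eta(b_1^q - 1)$ is a nonzerodivisor modulo $I_{r,e}$, Lemma~\ref{l:sufficient} yields
\[
J : zb_3\,\eta\,(b_1^q - 1)(b_i - b_j) = I_{r,e} : (b_i - b_j).
\]

Next, let $x$ be a minimal generator of $\fa'$ other than a token of level $e+1$. We claim that $x(B_i - B_j) \in J:z$. If $x \in \fa$, then either $\rho(x) \le r$, or $\rho(x) = r+1$ and $a(x) = 1$, and Proposition~\ref{p:collapse} applies. If $x$ is $b_2$, $b_3$ or some $C_l$, use \eqref{eq:same} and \eqref{eq:down} at level $r+1$. If $x$ is $g_1$ or a monomial of degree $q$ in $b_1,b_4$, then $x$ is congruent to a multiple of $b_3$ modulo $z$. This proves the claim. As $\eta$ is a nonzerodivisor modulo $I'_{r,e}$, we obtain
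\[
J : z\,\eta\,(B_i - B_j) = I'_{r,e} : (B_i - B_j).
\]
All of the resulting primes properly contain the prime $\<s,f\> \supset J$, so they are embedded.
\end{proof}

\begin{cor}\label{c:lower}
Suppose $n \ge 3$.
\begin{enumerate}
\item If $\kk$ is algebraically closed, then $J$ has at least $4\delta^{2^{n-2}} - \delta^{2^{n-3}} - 3$ embedded primes.
\item If $\kk$ is any field in which $d \ne 0$, then $J$ has more than $d^{2^{n-3}}$ embedded primes.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $\kk$ is algebraically closed, so that it has $\delta^{2^{r-1}}$ roots of unity of order dividing $q$. The minimal primes of $I_{r,e}$ are obtained by imposing $b_1 = \alpha b_3$ and $b_2 = \beta b_3$ (and $B_1 = \beta$ if $r < e$) for such roots $\alpha,\beta$, where $\beta = 1$ if $r = n-1$. By Theorem~\ref{t:embedded}, each one with $(\alpha,\beta) \ne (1,1)$ is embedded in $J$. The minimal primes of $I'_{r,e}$ are obtained by setting $b_1 = 0$ and assigning such roots to $B_1,B_2,B_3$, with $B_2 = B_3$ if $r = n-2$. Each one whose three values are not all equal is embedded in $J$.

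The ideals $I_{n-1,n-1}$, $I_{n-2,n-2}$ and $I_{n-2,n-1}$ therefore contribute $\delta^{2^{n-2}} - 1$ primes each, and $I'_{n-2,n-1}$ contributes $\delta^{2^{n-2}} - \delta^{2^{n-3}}$. Primes from different ideals on this list contain different sets of variables. This proves (1).

For (2), take $r = e = n-2$. The minimal primes of $I_{r,e}$ correspond to Galois orbits of pairs $(\alpha,\beta)$. There are $q^2 - 1$ pairs other than $(1,1)$, and each orbit has at most $q-1$ elements.
\end{proof}

\begin{example}\label{e:small}
Let $n = 3$, $d = 2$ and $\kk = \mathbb Q$. Among the minimal primes of $I'_{1,2}$ is the ideal generated by
\[
b_{21} - 1, \quad b_{22} + 1, \quad b_{23} + 1, \quad b_{24} - 1
\]
and all variables other than $b_{04},b_{21},\ldots,b_{24}$. It is an embedded prime of $J(3,2)$ of height $25$ in a ring with $26$ variables.
\end{example}

\begin{remark}\label{r:swanson}
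The numbers of minimal primes of the ideals $I_{r,e}$ match terms in Swanson's count of candidates, so for this family we claim as new only the proof that the primes occur. The minimal primes of $I'_{r,e}$ resemble primes that she found at level $1$, indexed by three $d$-th roots of unity \cite[Section~4]{s3}. However, the introduction of \cite{s3} states that the candidates have height at most $8n$, whereas $I'_{n-2,n-1}$ yields embedded primes of height $8n+1$. That list is therefore incomplete for $n \ge 3$.
\end{remark}

\section{Stabilizers of arbitrary classes}\label{s:classes}

In this section, we show that few stabilizers occur, and that large torsion is confined to the layers of Section~\ref{s:embedded}. Fix a set $F$ of variables and a class $\cC \subset Q_F$ with stabilizer $K$. If $\cC$ contains no multiple of any $s_jc_{ji}$ or $f_jc_{ji}$, then no move applies and $K$ is trivial. We exclude this case from now on.

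\begin{defn}\label{d:profile}
Let $e < n$ be the largest level for which $\cC$ contains a multiple of some $s_ec_{ei}$ or $f_ec_{ei}$. Choose $w = yu \in \cC$, where $y = t_e$ if $\cC$ is open at level $e$, and $y \in \{f_ec_{e2},f_ec_{e3}\}$ otherwise.
\begin{enumerate}
\item A variable is \emph{spare} if it divides $u$. Thus all variables in $F$ are spare.
\item Let $\Lambda = \{i : c_{e+1,i} \text{ is spare}\}$ if $e < n-1$, and let $\Lambda = \emptyset$ otherwise. The variables of level above $e$, other than the $b_{e+1,i}$ with $i \in \Lambda$, are \emph{idle}.
\item The class is \emph{exceptional} if $s$, $f$ or a token of level $0$ is spare. Otherwise, its \emph{base} is the largest $r \le e$ such that every spare variable has threshold greater than $r$.
\end{enumerate}
\end{defn}

No move of level above $e$ applies in $\cC$, so elements of $K$ involve no idle variables. By maximality of $e$,
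\begin{equation}\label{eq:empty}
\Lambda = \emptyset \quad \text{whenever $\cC$ contains a multiple of $s_{e+1}$ or $f_{e+1}$.}
\end{equation}

\begin{lemma}\label{l:exceptional}
There is a constant $\kappa_0$, depending only on $d$, such that the mesoprimes of all exceptional classes, for all $F$, have at most $\kappa_0^n$ minimal primes in total.
\end{lemma}

\begin{proof}
If $e = 0$, then $K$ is a stabilizer for the congruence generated by the relations of level $0$. This congruence involves $18$ variables and does not depend on $n$. For each choice of inverted variables, it has only finitely many stabilizers. Indeed, stabilizers grow under divisibility, so infinitely many distinct ones would yield, by Dickson's lemma, a strictly ascending chain of subgroups of a finitely generated abelian group. Hence these classes contribute boundedly many primes for each $F$.

Suppose $e \ge 1$. Proposition~\ref{p:collapse} applies with $\rho = 1$ and $a = d$, and $\Lambda = \emptyset$ by \eqref{eq:empty}. By \eqref{eq:same} and \eqref{eq:zero}, we also have $b_{0i}^d \equiv b_{02}^d$ modulo $w$. It follows that the $d$-th power of each non-idle variable is congruent modulo $w$ to a monomial in $f,b_{02},c_{02},\ldots,c_{e2}$. Such a monomial is determined by $\deg(s,f)$, its token counts, and the level $0$ weight of Remark~\ref{r:invariants}. Let $L \subset G_F$ be the group of Laurent monomials in non-idle variables on which these invariants vanish. Then $L^d \subset K \subset L$, where $L^d$ is the subgroup of $d$-th powers. Since $G_F/L$ is torsion-free, Remark~\ref{r:torsion} leaves at most $d^{8n+2}$ primes for each pair $(F,e)$.
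\end{proof}

\begin{prop}\label{p:classes}
Fix $F$, $r$, $e$ and $\Lambda$. There is a list of at most seven subgroups of $G_F$ such that the stabilizer of each non-exceptional class $\cC$ with these data contains some group $K_0$ on the list with finite index. Moreover, $K_0$ can be chosen so that the order $\tau$ of the torsion subgroup of $G_F/K_0$ satisfies the following.
\begin{enumerate}
\item If $r = 0$, then $\tau = 1$. If $r \ge 1$, then $\tau$ divides $N_{r-1}^3$.
\item Suppose $r \ge 1$ and $\cC$ belongs to neither layer in Proposition~\ref{p:layers} for this $r$ and $e$. Then $\tau$ divides $N_{r-1}$, and $\tau = 1$ if $r = n-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the abbreviations for level $r$. All spare variables lie in $Q_r$, so $w$ lies in the localization of $U_r$. We work inside this module, with the moves of Proposition~\ref{p:presentation} and the invariants of Remark~\ref{r:invariants}. If $r < e$, then $r \ge 1$, some $c_i$ or $g_i$ is spare, and Proposition~\ref{p:collapse} shows that $\cC$ is open at level $e$ and $\Lambda = \emptyset$. Below, ``open'' refers to level $e$, and each case excludes the preceding ones.

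\smallskip
\emph{Case 1: $\cC$ is not open, or else $r = e$, no $c_i$ is spare, and $F$ contains none of $g_1,g_2,b_1,\ldots,b_4$.}
In both situations $r = e$. Let $v = c_2b_1/(c_3b_4)$, and let $K'$ be the subgroup of $K$ involving only the $B_i$ with $i \in \Lambda$. We claim that
\[
K = (v^{\ZZ} \cap G_F) \times K'.
\]
In the second situation, this follows from the invariance of $\deg(g_1,g_4)$ and $\deg(g_2,g_3)$.

In the first situation, every monomial of the class is a multiple of $f_r$ without $c_1$ or $c_4$, so only $(E_r)$, $(G_r)$, $(X_r)$ and $(L_r)$ apply. If $y = f_rc_i$, then $g_1,g_2,b_i \notin F$, since otherwise $\cC$ would contain a multiple of $f_rc_ib_i^N$ and be open. Thus an element $h \in K$ involves no $g_j$. The exponents of $c_2,c_3,b_1,b_4$ change only under $(X_r)$, so these variables contribute a power of $v$ to $h$. Also, $v \in K$ whenever $v \in G_F$. Invariance of $W$ now gives $\deg(b_2,b_3) = 0$ on $h$. One of $b_2,b_3$ is outside $F$, so neither occurs in $h$. This proves the claim.

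Suppose $K'$ is nontrivial. Then $\Lambda \ne \emptyset$, so $r < n-1$, and $(L_r)$ is used in $\cC$. Hence $\cC$ contains a multiple of $f_rc_2b_2\prod_{i \in \Lambda} C_i$, modulo which $B_i \equiv B_j$ for $i,j \in \Lambda$. Therefore $K'$ contains the group $D$ of all Laurent monomials of degree zero in the variables $B_i \in F$ with $i \in \Lambda$. We show that either $K' = D$, or $K'$ contains $B_i^q$ for all these variables. This leaves three choices for $K_0$, each with $\tau = 1$ or $\tau = q$.

First suppose some $c_i$ is spare. Then $\cC$ is not open and $r \ge 1$. If $K' \ne D$, then some move other than $(L_r)$ changes $\deg(b_3)$, so $c_3$ occurs somewhere in the class. Take a multiple of $f_rc_2b_2$ in the class. If it is not divisible by $c_3$, then it is divisible by $c_2^2$. It is also divisible by $b_1$, because only $(X_r)$ can create $c_3$ or change $\deg(b_1)$. In either event, $\cC$ contains a multiple of $f_rc_2c_3b_2$. Modulo that monomial, $(L_r)$ and $(E_r)$ give $B_i \equiv 1$ for $i \in \Lambda$.

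Now suppose there is exactly one token of level $r$. By \eqref{eq:empty}, neither $s_rc_1$ nor $s_rc_4$ divides a monomial of the class. Call a monomial \emph{loaded} if it is divisible by $g_1$ or $g_2$. Suppose some loaded monomial in the class is divisible by a term of $(S_r)$ or $(X_r)$. Using $(G_r)$, or $t_rg_1 \sim g_4f_rc_2b_1^qb_2^N$ and its analogue for $g_2$, we find a multiple of $g_4f_rc_2b_1b_2^q$ or $g_3f_rc_2b_1b_2$ in $\cC$. Lemma~\ref{l:transfer} then gives $B_i^q \equiv 1$ for $i \in \Lambda$. If there is no such loaded monomial, as is automatic when $r = 0$, then every available move preserves
\[
\deg(b_3) - \deg(B_1,\ldots,B_4) + N\deg(b_4) + [f_rc_3]\big(q\deg(g_1) + \deg(g_2) - N\big).
\]
Hence every element of $K'$ has degree zero, and $K' = D$.

\smallskip
\emph{Case 2: no $c_i$ and no $g_i$ is spare.}
Then $r = e$, and only $(P_r)$, $(S_r)$, $(X_r)$ and $(L_r)$ apply. Regard these moves as edges of a graph on the eight monomials $s_rc_i$ and $f_rc_i$. Apart from the loops $(L_r)$, this graph has a single cycle, which passes through $s_rc_2$, $f_rc_2$, $f_rc_3$ and $s_rc_3$. Therefore $K$ lies in the group $L$ generated by $b_1b_3^N/(b_4b_2^N)$ and by $b_2/(b_3B_i)$ for each available loop. Here $B_i = 1$ if $r = n-1$.

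The lattice ideal of $L$ is $\<b_1b_3^N - b_4b_2^N\>$ if no loop is available. Otherwise it is generated by $b_2 - b_3B_i$, $b_1 - b_4B_i^N$ and $B_i - B_j$ for the available $i,j$. It lies in the localization of $J:w$ by \eqref{eq:same} and \eqref{eq:up}. Thus $K = L \cap G_F$, and $\tau = 1$ because $L$ is saturated.

\smallskip
In the remaining cases, $\cC$ is open and $r \ge 1$. We note that $\Lambda = \emptyset$ unless $r = e$ and some $c_i$ is spare. Indeed, if $r = e$ and no $c_i$ is spare, then some $g_i$ is spare and $F$ contains one of $g_1,g_2,b_1,\ldots,b_4$. By \eqref{eq:down}, the class then contains a multiple of $t_rb_1^N \sim s_{r+1}$, and \eqref{eq:empty} applies.

\smallskip
\emph{Case 3: $g_2$, $g_3$ or some $c_i$ is spare.}
Modulo $w$, we have $b_i \equiv b_2$ for all $i$ by \eqref{eq:same} and \eqref{eq:down}. If $r < e$, then Proposition~\ref{p:collapse} applies with $\rho = r+1$ and $a = 1$. If $\Lambda \ne \emptyset$, then $r = e$ and $\cC$ contains a multiple of $t_rc_3 \sim f_rc_2c_3b_2^N$, so $B_i \equiv 1$ for $i \in \Lambda$ as in Case~1. Consequently, every non-idle variable of $Q_r$ is congruent to a monomial in $g_3,g_4,b_2,c_{r2},\ldots,c_{e2}$. Such a monomial is determined by the invariants of Remark~\ref{r:invariants}. Hence $K$ consists of all elements of $G_F$ in non-idle variables that leave those invariants unchanged, and $\tau = 1$.

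\smallskip
\emph{Case 4: $g_1$ or $g_4$ is spare.}
Use the notation of Definition~\ref{d:families}. No variable in $\fa$ is spare, so $\cC$ contains $zu'$ for some $u'$ divisible by no variable in $\fa$. Let $L \subset G_F$ be the group of ratios of monomials in $F$ that are equal in $R/I_{r,e}$. Proposition~\ref{p:layers} gives $K \subset L$. If $\cC$ contains a multiple of $zb_3$, then it belongs to the layer $(zb_3,\fa)$. In that event $K = L$, and $\tau$ divides $q^2$.

Otherwise, the identities in the proof of Proposition~\ref{p:layers} show that $F$ contains none of $g_1,b_1,\ldots,b_4$. Since Case~1 is excluded, $r < e$. The same identities show that $u'$ is divisible by no monomial in $\<g_1,b_2,b_3\> + \<b_1,b_4\>^q$. If no $C_i$ divides $u'$, then $\cC$ belongs to the layer $(z,\fa')$. By Remark~\ref{r:rings}, its stabilizer is then the group of ratios of monomials in $F$ that are equal in $R/I'_{r,e}$, and $\tau$ divides $q^3$.

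Finally, suppose some $C_i$ divides $u'$. Then the $B_j$ are all congruent modulo $zu'$, by \eqref{eq:same} and \eqref{eq:down} at level $r+1$. With Proposition~\ref{p:collapse}, this gives every binomial generator of $I_{r,e}$ that involves only levels above $r$. The set $F$ contains no variable of level at most $r$ except possibly $g_4$, so $K = L$ and $\tau$ divides $q$.

\smallskip
The four cases use at most $3 + 1 + 1 + 2$ groups, which completes the proof.
\end{proof}

\section{The number of associated primes}\label{s:count}

In this section, we combine the two bounds and return to Problem~\ref{pr:cause}. Recall that $\delta$ is the largest divisor of $d$ that is nonzero in $\kk$.

\begin{thm}\label{t:count}
Fix $d \ge 2$ and an algebraically closed field $\kk$. For $n \ge 5$,
\[
|\Ass(R/J(n,d))| = 4\,\delta^{2^{n-2}} + O\big(\delta^{3 \cdot 2^{n-4}} + \kappa^n\big),
\]
where $\kappa$ and the implied constant depend only on $d$. The same formula holds for the number of embedded primes.
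\end{thm}

\begin{proof}
The lower bound is Corollary~\ref{c:lower}. For the upper bound, let $(z_j,\fa_j)$, for $j = 1,\ldots,4$, be the layers whose ideals are
\[
I_{n-2,n-1}, \qquad I'_{n-2,n-1}, \qquad I_{n-1,n-1}, \qquad I_{n-2,n-2},
\]
in this order. These are all the layers of Proposition~\ref{p:layers} with $r \ge n-2$.

No class belonging to the $j$-th layer contains a multiple of $z_i$ with $i < j$. For $j = 2$, this holds because $z_1 \in z_2\fa_2$. For $j = 3$, Proposition~\ref{p:presentation} shows that every multiple of $s_{n-1}$ in such a class lies in $U_{n-1}$, and so is not divisible by $b_{n-3,4}$. For $j = 4$, such a class has no token of level $n-1$.

Let $M_j \subset R/J$ be generated by $z_1,\ldots,z_j$, and let $M_j'$ be generated by $M_{j-1}$ and $z_j\fa_j$. In the filtration
\[
0 = M_0 \subset M_1' \subset M_1 \subset \cdots \subset M_4' \subset M_4 \subset R/J,
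\]
the classes spanning $M_j/M_j'$ are exactly those belonging to the $j$-th layer, both before and after localization. Thus $M_j/M_j'$ is the quotient of $R$ by the ideal of that layer. By Remark~\ref{r:rings}, each of these four modules has exactly $\delta^{2^{n-2}}$ associated primes.

Any other associated prime of $R/J$ is associated to another quotient of the filtration. By Lemma~\ref{l:necessary}, it is minimal over the mesoprime of a class belonging to none of the four layers. Classes that admit no move contribute at most $2^{8n+2}$ primes, and exceptional classes contribute at most $\kappa_0^n$ by Lemma~\ref{l:exceptional}.

For classes with base $r$, the set $F$ consists of variables of $Q_r$, so there are $O(2^{9(n-r)})$ choices of $(F,e,\Lambda)$. By Proposition~\ref{p:classes} and Remark~\ref{r:torsion}, each choice contributes at most $7$ primes if $r \in \{0,n-1\}$, at most $7\delta^{2^{n-3}}$ if $r = n-2$, and at most $7\delta^{3 \cdot 2^{r-1}}$ otherwise. The bases $r \ge n-3$ thus contribute $O(\delta^{3 \cdot 2^{n-4}})$ primes. The smaller bases contribute $O(2^{9n}\delta^{3 \cdot 2^{n-5}})$, which is $O(2^{18n} + \delta^{3 \cdot 2^{n-4}})$.
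\end{proof}

\begin{cor}\label{c:cause}
Fix any field $\kk$.
\begin{enumerate}
\item The binomial $s_n - f_n$ lies in $J$, and every expression of it as a sum of multiples of the generators has a summand of degree at least $d^{2^{n-1}}$.
\item If $d$ is a power of the characteristic of $\kk$, then $J$ has $O(\kappa^n)$ associated primes.
\item Some embedded prime of $J$ defines a surface of degree greater than $d^{2^{n-2}}$.
\end{enumerate}
\end{cor}

\begin{proof}
Use the abbreviations for level $r = n-1$. Part (1) is the bound of \cite{mm}; we include a proof to show that the field plays no role. We have $s_n \sim f_n$ by \eqref{eq:basic} and \eqref{eq:up}. An expression whose summands have degree at most $m$ yields a chain of defining moves from $s_n$ to $f_n$ through monomials of degree at most $m$. The first move that changes the token of level $r$ applies to a multiple of $f_rc_1$. By Proposition~\ref{p:presentation}, that monomial lies in $U_r$, involves no $g_i$, and has weight $2N$. Its degree is therefore at least $N$.

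Part (2) is Theorem~\ref{t:count} with $\delta = 1$, since passing to the algebraic closure cannot decrease the number of associated primes.

For (3), the ideal $I_{r,r} : (b_1 - b_3)$ is proper because $q \ge 2$, and its minimal primes are embedded primes of $J$ by Theorem~\ref{t:embedded}. Over the algebraic closure, each component of the zero set of $I_{r,r}$ is linearly isomorphic to the surface $g_1 = g_4b_1^q$, which has degree $q+1$.
\end{proof}

\begin{remark}\label{r:error}
When $\delta > 1$, the error term in Theorem~\ref{t:count} has the correct order, since $I'_{n-3,n-2}$ and $I'_{n-3,n-1}$ each contribute a further $\delta^{3 \cdot 2^{n-4}} - \delta^{2^{n-4}}$ embedded primes. We have not listed all the associated primes, and the term $\kappa^n$ is crude because it allows every set $F$. We close with the question that this leaves.
\end{remark}

\begin{prob}\label{pr:polynomial}
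If $d$ is a power of the characteristic of $\kk$, is the number of associated primes of $J(n,d)$ bounded by a polynomial in $n$?
\end{prob}

\end{document}
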